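\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Cutoff Boltzmann equation with slowly decaying data weakly close to a Maxwellian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cutoff Boltzmann equation on the torus, for all $\gamma\in(-3,1]$, with data of finite energy bounded by $M\jb v^{-k}$. For every $M$ and every $k>\max\{3,3+\gamma\}$ we construct a global solution which keeps a bound of this form and converges to the Maxwellian. The datum only has to be close to the Maxwellian in the weak topology, so its amplitude and its relative entropy may both be large. The solution is unique if $\gamma\le0$, and for hard potentials with bounded angular kernel if $k>5$. For angular kernels bounded above and below, the convergence is exponential if $\gamma>0$, and we find the exact algebraic rate if $\gamma<0$ and $k>5$. The Maxwellian can be replaced by other global solutions. For hard potentials this gives global solutions for rapidly oscillating data of arbitrary size.
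\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F(0)=F_0,
\end{equation}
for a density $F(t,x,v)\ge0$, with $x\in\T^3=\R^3/\mathbb Z^3$ and $v\in\R^3$. The collision operator is
\[
Q(G,F)=Q^+(G,F)-Q^-(G,F)=\int_{\R^3}\int_{\Sp}B\,(G'_*F'-G_*F)\,d\sigma dv_*.
\]
As usual $F'=F(v')$, $G_*=G(v_*)$ and $G'_*=G(v'_*)$, where
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,\qquad\cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma.
\]
Our standing assumptions on the kernel are the following.
\begin{itemize}
\item[\bf(A1)] $B=|v-v_*|^\gamma b(\cos\theta)$ with $-3<\gamma\le1$.
\item[\bf(A2)] $b$ is even, $b>0$ a.e., and $b_0:=\int_{\Sp}b\,d\sigma<\infty$.
\end{itemize}
Evenness is no restriction, since $Q(F,F)$ depends only on the even part of $b$. It makes $Q^+$ symmetric. The next assumption is used only where it is mentioned.
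\begin{itemize}
\item[\bf(A3)] $b$ is bounded above and below by positive constants.
\end{itemize}

\subsection{Notations and basic properties}
We write $\jb v=(1+|v|^2)^{1/2}$, $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, and
\[
m_q=\jb v^{-q},\qquad\|f\|_q=\sup_{x,v}\jb v^q|f|,\qquad k_\gamma=\max\{3,3+\gamma\}.
\]
The symbols $\iint$, $L^1$, $L^2$ and $H^{-1}$ refer to $\T^3\times\R^3$. The collision frequency is $\nu_F=b_0|\cdot|^\gamma*_vF$, and $\nu:=\nu_\mu\sim\jb v^\gamma$. All constants may depend on the kernel and on the orders of the weights.

\smallskip\noindent$\bullet$ {\bf Solutions.} Put $E_F(s,t,x,v)=\exp(-\int_s^t\nu_F(r,x-(t-r)v,v)dr)$. A \emph{solution} is a Borel function $F\ge0$, with $\|F(t)\|_k$ locally bounded in $t$ for some $k>k_\gamma$, such that
\begin{equation}\label{mild}
F(t,x,v)=E_F(0,t)F_0(x-tv,v)+\int_0^tE_F(s,t)\,Q^+(F,F)(s,x-(t-s)v,v)\,ds.
\end{equation}
We constantly use the identity $E_F(0,t)+\int_0^tE_F(s,t)\nu_F\,ds=1$ along characteristics. A solution is \emph{rapidly decreasing} if $\|F(t)\|_q$ is locally bounded for every $q$. Such solutions will be defined at every point. For the others, identities and suprema are understood almost everywhere.

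\smallskip\noindent$\bullet$ {\bf Conservation laws and entropy.} We call $F$ \emph{normalized} if $\iint F\,(1,v,|v|^2)=(1,0,3)$, at all times in the case of a solution. Let $\cD_k(M)$ be the set of normalized $F(x,v)$ with $0\le F\le Mm_k$, and let $H(F)=\iint(F\ln F-\mu\ln\mu)$. By Pinsker's inequality and dominated convergence, for $k>3$,
\begin{equation}\label{HL1}
H(F)\to0\iff\|F-\mu\|_{L^1}\to0\qquad\text{within }\cD_k(M).
\end{equation}

\subsection{Brief review of previous results}
For general large data, only the renormalized solutions of DiPerna and Lions \cite{DL} are known to exist. The classical theory near $\mu$ \cite{U,SG,G} deals with small perturbations with Gaussian tails. Duan, Huang, Wang and Yang \cite{DHWY} allowed large amplitude, provided that the relative entropy and the $L^1_xL^\infty_v$ norm of the perturbation are small. Still with Gaussian tails, smallness in $L^2$ or of the entropy alone suffices in \cite{DW,DKL,KK}. Small perturbations of spatially homogeneous solutions go back to \cite{AEP}.

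For polynomial tails, Gualdani, Mischler and Mouhot \cite{GMM} treated hard spheres with perturbations that are small in $L^1_vL^\infty_x(\jb v^j)$, $j>2$. In terms of pointwise bounds this corresponds to $k>5$. Cao \cite{Cao} covered all $\gamma\in(-3,1]$; see \cite{DLL} for the whole space. Our starting point is \cite[Theorem 1.3]{Cao}. It assumes (A3), a bound $\|F_0-\mu\|_{\ell+\beta}\le M$ with $\ell\ge8$ sufficiently large and $\beta\ge k_\gamma$, and the smallness of $H(F_0)+\|\jb v^\ell(F_0-\mu)\|_{L^1_xL^\infty_v}$. It gives a unique global solution with $\|F-\mu\|_{\ell+\beta}\le CM^2$. The decay is exponential if $\gamma\ge0$. If $\gamma<0$ and $\beta\ge6$, then $\|F-\mu\|_\ell=O(t^{-r})$ for each $r<1$.

More recently, He, Jiang, Kim, Lee and Park \cite{HJKLP} and Lee \cite{Lee} proved exponential relaxation, for hard potentials, of large solutions which are assumed to be global and to satisfy uniform bounds. The polynomially weighted small-entropy theorem used there needs a weight above a threshold which is at least $5+\gamma$; see \cite[Section 2]{Lee}. In one space dimension, Zhu \cite{Z} obtained unconditional polynomial bounds for hard spheres. For the homogeneous equation with hard potentials, Arkeryd \cite{A}, following Carleman \cite{Car}, propagated pointwise bounds of order $k\le5$ for data of finite energy.

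\subsection{Main results}

\begin{thm}\label{T1}
Let $k>\max\{3,3+\gamma\}$ and $M\ge1$. There is $\epsilon>0$ such that for every $F_0\in\cD_k(M)$ with
\begin{equation}\label{weak}
\|F_0-\mu\|_{H^{-1}}\le\epsilon,
\end{equation}
the problem \eqref{BE} has a global normalized solution $F$ with the following properties.
\begin{itemize}
\item[(i)] $\sup_t\|F(t)\|_k\le C(M)$. Unless $5\le k\le5+\gamma$, one can take $C(M)=CM$.
\item[(ii)] $\|F(t)-\mu\|_\ell\to0$ as $t\to\infty$, for every $\ell<k$.
\item[(iii)] Suppose that $\gamma\le0$, or that $k>5+\gamma$, or that $k>5$ and $b$ is bounded. Then $F$ is the only solution whose energy never exceeds its initial value.
\end{itemize}
\end{thm}

\begin{thm}\label{T2}
Assume also {\rm(A3)}. The solution of Theorem \ref{T1} satisfies the following, with constants that may depend on it.
\begin{itemize}
\item[(i)] If $\gamma>0$, or if $\gamma=0$ and $k>5$, then $\|F(t)-\mu\|_k\le Ce^{-\alpha t}$ for some $\alpha>0$.
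\item[(ii)] If $\gamma<0$ and $k>5$, then
\begin{equation}\label{rate}
\|F(t)-\mu\|_\ell\le C(1+t)^{-\frac{k-\max\{\ell,5\}}{|\gamma|}},\qquad0\le\ell\le k.
\end{equation}
If $F_0\ge c\,m_k$ for large $|v|$, with $c>0$, the reverse inequality holds for large $t$ with another positive constant.
\end{itemize}
\end{thm}

We call $\bar F$ a \emph{reference solution of order $k$} if it is a global normalized solution, $\sup_t\|\bar F(t)\|_k<\infty$, $\bar F(t)\to\mu$ in $L^1$, and, in the case $\gamma>0$,
\begin{equation}\label{strong}
\int_0^T\sup_x\int_{\R^3}\jb v^{2+\gamma}\bar F\,dv\,dt<\infty\qquad\text{for all }T<\infty.
\end{equation}

\begin{thm}\label{T3}
Let $\bar F$ be a reference solution of order $k$. Theorems \ref{T1} and \ref{T2} remain true if \eqref{weak} is replaced by $\|F_0-\bar F(0)\|_{H^{-1}}\le\epsilon$. The constants then depend also on $\bar F$.
\end{thm}

\begin{cor}\label{C4}
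Assume {\rm(A3)}, $\gamma>0$ and $k>5+\gamma$, and let $G\in\cD_k(M)$ be arbitrary. For every sufficiently large integer $n$, the datum $G(nx,v)$ has a global solution, unique in the sense of Theorem \ref{T1}, and $\|F(t)-\mu\|_k$ decays exponentially.
\end{cor}

We add some comments.

\smallskip\noindent$\bullet$ \emph{The weight.} The condition $k>k_\gamma$ says exactly that $m_k$ has finite mass and finite collision frequency. For $k\le5$ the local energy may be unbounded.

\smallskip\noindent$\bullet$ \emph{The smallness condition.} On $\cD_k(M)$ the $H^{-1}$ norm metrizes weak convergence. By \eqref{HL1}, small entropy implies \eqref{weak}, so the data of \cite[Theorem 1.3]{Cao} are included. So is $\rho(nx)\mu(v)$ for large $n$, for any bounded $\rho\ge0$ of mean one. This datum can have arbitrarily large relative entropy and can vanish on most of the torus.

\smallskip\noindent$\bullet$ \emph{The rate.} In the setting of \cite{Cao}, \eqref{rate} replaces $t^{-r}$, $r<1$, by the optimal $t^{-\beta/|\gamma|}$. For $\gamma<0$ and $k\le5$ the convergence can be arbitrarily slow (Remark \ref{slow}).

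\smallskip\noindent$\bullet$ \emph{What is not proved.} We do not know whether uniqueness holds for $\gamma>0$ and $3+\gamma<k\le5$. We claim nothing for $k\le k_\gamma$. The number $\epsilon$ comes from a compactness argument and is not explicit.

\subsection{Strategies and ideas of the proof}
Carleman's representation gives
\[
Q^+(F,F)\le C_0\,\nu_F\,\|F\|_k\,m_k.
\]
Since $\nu_F$ is also the damping rate, this bound is linear in $\|F\|_k$ and is insensitive to vacuum. If $k>5+\gamma$, then $C_0$ can be replaced at large velocities by a number less than one, and a comparison argument of the type used in \cite{GPV,IMS} controls the tail.

For $k\le5+\gamma$ this fails, and the main step is a substitute for it. We follow a particle of speed $R$ backwards through five collisions. Up to a small error, its position and velocity then have a bounded density, uniformly in $R$. The value of $F$ is therefore controlled by an average of $F$ over speeds of order $R$, and conservation of energy bounds this average by $CR^{-5}$. This is a scale-invariant form of the iterated Duhamel argument of \cite{V,G}, combined with the plane integrals of \cite{Car,A}. It requires that few fast particles avoid collisions for long. For hard potentials we deduce this from conservation of mass and an $L^2$ estimate for averages along rays in $\T^3$. The same estimate yields uniqueness for $k>5$.

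For weakly close data, Lions' compactness theorem shows that the difference of two solutions is a damped oscillation plus a term that is small in $L^1$. The entropy is thus small at a later time. Li \cite{Li} makes a similar observation for the homogeneous equation. For the rates we combine the splitting of \cite{Caf,GMM,DLL} with a time-dependent barrier.

\subsection{Organization of the paper}
Section \ref{s2} collects tools. Section \ref{s3} treats the collision operator, local existence and uniqueness, and Section \ref{s4} contains the a priori estimates. Global solutions are constructed in Section \ref{s5}, and the rates are proved in Section \ref{s6}.

\section{Preliminaries}\label{s2}

For $k>k_\gamma$ and $1\le L\le2\jb v$, a splitting at $|v-u|=\jb v/2$ gives
\begin{equation}\label{conv}
\nu_{m_k}\le C\jb v^\gamma,\qquad\int_{|u|>L}|v-u|^\gamma m_k(u)\,du\le CL^{3-k}\jb v^\gamma.
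\end{equation}

Let $P_{v,u}$ be the plane through $v$ orthogonal to $v-u$. Carleman's representation (\cite{Car}, \cite[Lemma A.1]{S}), with $u=v'_*$ and $z=v'$, is
\begin{equation}\label{Carl}
\begin{gathered}
Q^+(G,F)(v)=\int_{\R^3}b_0|v-u|^\gamma G(u)\int_{P_{v,u}}F\,d\pi_{v,u}\,du,\\
d\pi_{v,u}(z)=\frac{4b(\cos\theta)|z-u|^{\gamma-1}}{b_0|v-u|^{1+\gamma}}\,dz,\qquad\cos\frac\theta2=\frac{|v-u|}{|z-u|}.
\end{gathered}
\end{equation}
In polar coordinates, with $|z-v|=|v-u|\tan\frac\theta2$, the angle $\theta$ has under $\pi_{v,u}$ the distribution
\begin{equation}\label{marg}
b_0^{-1}\,b(\cos\theta)\cos^{-3-\gamma}(\theta/2)\,d\sigma.
\end{equation}
We also use Carleman's inequality: for every plane $P$, every $u$ and every $G\ge0$,
\begin{equation}\label{plane}
\int_P\frac1{|y-u|}\int_{P_{y,u}}G(z)\,dz\,dy\le\pi\int_{\R^3}G.
\end{equation}
Indeed, the left side is $\int G(z)\int_P\delta((z-y)\cdot(y-u))\,dy\,dz$, and $\int_{\R^2}\delta(c-|y|^2)dy\le\pi$.

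The next lemma is the case of known theorems that we need. Part (a) is the stability theorem of \cite{DL} together with the compactness of the gain term \cite{L}. For (b) see \cite{D,L}.

\begin{lem}\label{Lcomp}
{\rm(a)} Let $F^n$ be normalized solutions on $[0,T]$ with $\sup_{n,t}\|F^n(t)\|_k<\infty$, $k>k_\gamma$, and with uniformly bounded entropy dissipation. Along a subsequence, $F^n(t)\rightharpoonup F(t)$ in $L^1$ for all $t$, where $F$ is a solution, and $\nu_{F^n}\to\nu_F$ and $Q^+(F^n,F^n)\to Q^+(F,F)$ in $L^1_{loc}$.

{\rm(b)} If $F^n=G(t_n+\cdot)$, where $t_n\to\infty$ and $G$ is a global solution with finite total entropy dissipation, then the limit is a Maxwellian independent of $(t,x)$.
\end{lem}

In the situation of (a), formula \eqref{mild} gives
\begin{equation}\label{osc}
\sup_{t\le T}\big\|F^n(t)-F(t)-E_F(0,t)\,(F_0^n-F_0)(x-tv,v)\big\|_{L^1}\to0.
\end{equation}

We next estimate averages along the rays issued from one point of the torus.

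\begin{lem}\label{Lray}
For bounded $\phi\ge0$ on $\T^3$, $L\ge8$ and $e\in\Sp$, let $A_L\phi(e)=4\int_{1/2}^1\int_{1/2}^1\phi(Lsre)\,ds\,dr$. Then
\[
A_L\phi(e)\le\frac4L\int_0^L\phi(se)\,ds,\qquad\int_{\Sp}\Big|A_L\phi-\int_{\T^3}\phi\Big|^2de\le\frac CL\|\phi\|^2_{L^2(\T^3)}.
\]
\end{lem}

\begin{proof}
The first inequality is a change of variable in $s$. For the second we may assume by approximation that $\phi-\int\phi=\sum_{n\ne0}a_ne^{2\pi in\cdot y}$ is a finite sum. Take a Schwartz function $\zeta\ge0$ with $\zeta\ge1$ on the unit ball and $\hat\zeta$ supported in that ball. With $\xi=re$, the left side is at most
\[
C\int\zeta(\xi)\Big|\int_{1/2}^1\sum_na_ne^{2\pi iLsn\cdot\xi}ds\Big|^2d\xi\le C\sum_n|a_n|^2\sup_{s}\int_{1/2}^1\#\{n':|sn-s'n'|\le1/L\}\,ds',
\]
where we used $2|a_na_{n'}|\le|a_n|^2+|a_{n'}|^2$. The condition implies $|n'-sn/s'|\le2/L$, so there is at most one $n'$. Choose $i$ with $n_i\ne0$. The map $s'\mapsto sn_i/s'$ is monotone, its range has length at most $|n_i|$, and its derivative has modulus at least $|n_i|/2$. It is therefore within $2/L$ of an integer on a set of measure at most $(|n_i|+2)\cdot8/(L|n_i|)\le24/L$.
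\end{proof}

The following lemma describes the spreading produced by four collisions with slow particles.

\begin{lem}\label{Lfour}
Fix $L\ge1$. For bounded $g\ge0$ on $\R\times\T^3\times\R^3$ let
\[
\cM g(t,x,v)=|v|^{\gamma-2}\int_0^{L|v|^{-\gamma}}\int_{|u|\le L}\int_{z\in P_{v,u},\,|z-v|\le L|v|}g(t-\tau,x-\tau v,z)\,dz\,du\,d\tau.
\]
For each $\eta>0$ there are $C$ and $R_0$, independent of $g$, such that for $|v|\ge R_0$,
\[
\cM^4g(t,x,v)\le\eta\sup g+C|v|^{-3}\sup_s\iint_{|v|/2\le|z|\le C|v|}g(s,y,z)\,dy\,dz.
\]
\end{lem}

\begin{proof}
Let $R=|v|\ge16L$. The quantity $\cM^4g$ is an integral over four times and over chains $v_0=v$, $v_i=v_{i-1}+w_i\in P_{v_{i-1},u_i}$, with $|u_i|\le L$ and $1\le i\le4$. Since $|v_i-u_i|\ge|v_{i-1}-u_i|$, we have $R/2\le|v_i|\le CR$. Thus $\cM^4g\le C\int I\,d\mathsf m$, where $d\mathsf m=R^{-8}\prod du_i\,dw_i$ has bounded mass and
\[
I=R^{4\gamma}\int_{[0,CR^{-\gamma}]^4}g\Big(t-\sum_{i=0}^3\tau_i,\ x-\sum_{i=0}^3\tau_iv_i,\ v_4\Big)d\tau\le C\sup g.
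\]

Let $\delta>0$ be small and $R\ge4L/\delta$. Outside a set of $\mathsf m$-measure $C\delta$ we have $|w_1|\ge\delta R$ and $\operatorname{dist}(w_2,\R w_1)\ge\delta R$. For such chains let $n$ be a unit vector orthogonal to $w_1$ and $w_2$, and let $e=(v_2-u_3)/|v_2-u_3|$. Since $w_2\perp v_1-u_2$,
\[
w_2\cdot(v_2-u_3)=|w_2|^2+w_2\cdot(u_2-u_3)\ge\tfrac12\delta R|w_2|.
\]
Hence $e\cdot w_2\ge c\delta|w_2|$, and the projection of $n$ on $e^\perp$ has length at least $c\delta$. As $w_3$ ranges over $e^\perp$, we get $|w_3\cdot n|\ge c\delta^2R$ outside a strip of width $2\delta R$. Altogether
\begin{equation}\label{det}
|\det(w_1,w_2,w_3)|\ge c\delta^4R^3
\end{equation}
outside a set of measure $C\delta$. We fix $\delta$ so that this set contributes at most $\eta\sup g$.

The determinant in \eqref{det} is the Jacobian of the linear map $\tau\mapsto(\sum\tau_i,\sum\tau_iv_i)$. The second component lies in a ball of radius $CR^{1-\gamma}$. Since $\gamma\le1$, this ball covers the torus at most $CR^{3-3\gamma}$ times. So \eqref{det} implies
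\[
I\le C\delta^{-4}G(v_4),\qquad G(z)=1_{R/2\le|z|\le CR}\,R^\gamma\int_0^{CR^{-\gamma}}\int_{\T^3}g(t-s,y,z)\,dy\,ds.
\]
Applying \eqref{plane} to the integrals in $v_3$ and $v_4$ gives $\int G(v_4)\,d\mathsf m\le CR^{-3}\int G$.
\end{proof}

We end with an inequality of Povzner type. For $r\ge1$ put $[v]=\min\{\jb v,r\}$ and
\[
\Psi_r(v)=\psi(\jb v^2)\sim r^{-4}[v]^4\jb v^2,\qquad\psi(y)=\int_0^y\min\{1,s/r^2\}^2ds.
\]

\begin{lem}\label{LPov}
There are $C,c>0$, independent of $r$, such that for $|v_*|\le|v|$,
\[
\int_{\Sp}b\,\big(\Psi_r(v')+\Psi_r(v'_*)-\Psi_r(v)-\Psi_r(v_*)\big)d\sigma\le r^{-4}[v]^4\big(C[v_*]^2-c[v]^2\big).
\]
\end{lem}

\begin{proof}
The bracket on the left equals $D(v,v_*)-D(v',v'_*)$, where
\[
D(v,v_*)=\int_0^{\jb v^2}\int_0^{\jb{v_*}^2}\psi''(s+s')\,ds'ds\ge0.
\]
Since $\psi''(s)=2sr^{-4}1_{s<r^2}$, we have $D(v,v_*)\sim r^{-4}[v]^4[v_*]^2$ for $|v_*|\le|v|$. Next, $2|v'|^2=|v|^2+|v_*|^2+|v-v_*|(v+v_*)\cdot\sigma$. So on a band of $\Sp$ of area $2\pi$ both $|v'|$ and $|v'_*|$ are at least $|v|/2$, and there $D(v',v'_*)\ge cr^{-4}[v]^6$. By (A2), the integral of $b$ over sets of area $2\pi$ has a positive lower bound.
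\end{proof}

\section{Estimates for the Boltzmann operator and local theory}\label{s3}

We order the two velocities $u$ and $z\in P_{v,u}$ in \eqref{Carl}. If $|v|\ge2$, call $(u,z)$ \emph{admissible} when
\[
|u|<|v|/2,\qquad\text{or}\qquad|u|,|z|\ge|v|/2\ \text{ and }\ |z-v|\le|u-v|.
\]
If $|v|<2$, call it admissible when $|z-v|\le|u-v|$. Since $|u|^2+|z|^2\ge|v|^2$, exactly one of $(u,z)$ and $(z,u)$ is admissible, up to a null set. Admissible pairs satisfy $\jb z\ge\jb v/3$, and $|z|\ge|v|/2$ if $|v|\ge2$. Let $\kappa_{v,u}$ be the restriction of $2\pi_{v,u}$ to admissible pairs, and put
\[
d\kappa^q_{v,u}(z)=\frac{\jb v^q}{\jb z^q}d\kappa_{v,u}(z),\qquad\cG(G;F)(v)=\int b_0|v-u|^\gamma G(u)\int F\,d\kappa_{v,u}\,du.
\]
The change $\sigma\to-\sigma$ shows that $\cG(G;F)+\cG(F;G)=2Q^+(G,F)$. In particular $Q^+(F,F)=\cG(F;F)$.

\begin{lem}\label{Lker}
Let $k>k_\gamma$, $q\ge3+\gamma$ and $F\ge0$.

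{\rm(a)} For every set $S$ of angles, $\kappa^q_{v,u}(\{\theta\in S\})\le C\int_{\{\theta\in S\}}b\,d\sigma$. In particular $\kappa^q_{v,u}$ has mass at most some $C_0=C_0(q)\ge1$, and $\cG(F;m_q)\le C_0\nu_Fm_q$.

{\rm(b)} If $q>5+\gamma$, there are $\lambda<1$ and $\eta>0$ such that $\kappa^q_{v,u}$ has mass at most $\lambda$ whenever $|u|\le\eta|v|$ and $|v|\ge1/\eta$. Moreover
\begin{equation}\label{sharp}
\cG(F;m_q)\le\big(\lambda\nu_F+C\|F\|_k\jb v^{3+\gamma-k}\big)m_q.
\end{equation}

{\rm(c)} If $|v|\ge2$ and $|u|<|v|/2$, then $|z|\ge|v|/2$ on $P_{v,u}$, and $d\kappa^q_{v,u}\le Cb\,|v|^2|z|^{-4}dz$.
\end{lem}

\begin{proof}
If $|v|\ge2$ and $|u|<|v|/2$, then $|z|^2\ge\frac34|v|^2$, $|v-u|\sim|v|$ and $|z-u|\sim|z|$. This gives (c), because $q+1-\gamma\ge4$. It also gives $\jb v/\jb z\le C\cos\frac\theta2$. The last bound holds for the other admissible pairs too, since for them $\theta\le\pi/2$. Now (a) follows from \eqref{marg}.

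If $|u|\le\eta|v|$ and $|v|\ge1/\eta$, then $\jb v/\jb z\le(1+C\eta)\cos\frac\theta2$. The mass is then at most
\[
(1+C\eta)^q\frac2{b_0}\int_{\Sp}b\cos^{q-3-\gamma}\frac\theta2\,d\sigma.
\]
Since $b$ is even, $2\int b\cos^2\frac\theta2\,d\sigma=b_0$. So the mass is less than one if $q>5+\gamma$ and $\eta$ is small. For the remaining $u$ and $v$, part (a) and \eqref{conv} give the second term of \eqref{sharp}.
\end{proof}

\begin{lem}\label{Lint}
Let $k,\ell>k_\gamma$. For all $R,\eta>0$ there is $C$ such that for every $g=g(v)\ge0$,
\[
Q^+(m_k,g)+\nu_g\le\eta\|g\|_\ell+C\int g\,du\qquad\text{on }|v|\le R.
\]
\end{lem}

\begin{proof}
By Lemma \ref{Lker}(a), the angles with $b>L$ contribute at most $C_R\|g\|_\ell\int_{b>L}b\,d\sigma$ to $Q^+$. This is small for large $L$. For the other angles we use \eqref{Carl} with $G=g$ and, as in \cite[Lemma 6.2]{Cao}, the bound $|z-u|^{\gamma-1}\le(|v-u||z-v|)^{(\gamma-1)/2}$. Since $(\gamma-1)/2>-2$, their contribution is at most $C_RL\int|v-u|^{(\gamma-3)/2}g(u)du$. The kernels $|v-u|^{(\gamma-3)/2}$ and $|v-u|^\gamma$ are bounded where $1/L'\le|v-u|\le L'$. Their integrals against $m_\ell$ over the complement tend to zero as $L'\to\infty$.
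\end{proof}

\begin{lem}[Local existence]\label{Lloc}
A rapidly decreasing datum $F_0\ge0$ has a unique maximal rapidly decreasing solution. For any $k>k_\gamma$, the norm $\|F(t)\|_k$ is continuous, and the solution continues as long as this norm is bounded. The conservation laws and the entropy dissipation inequality hold.
\end{lem}

\begin{proof}
Let $F^0=0$, and solve $(\partial_t+v\cdot\nabla_x+\nu_{F^n})F^{n+1}=\cG(F^n;F^n)$ with datum $F_0$. By \eqref{sharp}, for $q>5+\gamma$,
\begin{equation}\label{iter}
\|F^{n+1}(t)\|_q\le\|F_0\|_q+\lambda\sup_{s\le t}\|F^n(s)\|_q+C\int_0^t\|F^n\|_k\|F^n\|_q\,ds.
\end{equation}
With $k=q=8$ this bounds the iterates on an interval determined by $\|F_0\|_8$. Using a weight $e^{-Ct}$, it then bounds all higher norms on the same interval. The differences $d^n=F^{n+1}-F^n$ satisfy
\[
(\partial_t+v\cdot\nabla_x+\nu_{F^n})d^n=\cG(F^n;d^{n-1})+\cG(d^{n-1};F^{n-1})-\nu_{d^{n-1}}F^n.
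\]
Since $\gamma\le1$, the right side is bounded by $(\lambda\nu_{F^n}+C)\|d^{n-1}\|_7m_7$. So the iteration contracts in $\|\cdot\|_7$ for a short time. This gives existence and uniqueness. The continuation criterion follows from \eqref{iter} for the solution itself and Gronwall's lemma. The norms are continuous because $\|Q(F,F)\|_k$ is locally bounded. The last assertions have their usual proofs; for the entropy one tests with $\ln(F+\delta\mu)$ and lets $\delta\to0$.
\end{proof}

The uniqueness lemma uses the sign decomposition of \cite{LM}. Weak--strong statements of this kind also appear in \cite{L,HJKLP}.

\begin{lem}\label{Luniq}
Let $F$ and $G$ be solutions with the same datum. If $\gamma\le0$, then $F=G$. The same holds for $\gamma>0$ if $F$ is normalized and satisfies \eqref{strong}, and $\iint|v|^2G(t)\le3$.
\end{lem}

\begin{proof}
For $\gamma\le0$, Lemma \ref{Lker}(a) shows that $Q$ is a bounded bilinear map for $\|\cdot\|_k$, and Gronwall's lemma applies.

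Let $\gamma>0$, $d=F-G$ and $\phi=\jb v^21_{d>0}$. Then
\[
\iint\jb v^2d_+(t)=\int_0^t\iint\phi\,\big(Q(F,F)-Q(G,G)\big).
\]
Here $\phi Q^\pm(F,F)$ and $\phi Q^-(G,G)\le C\jb v^{2+\gamma}F$ are integrable by \eqref{strong}. So is $\phi Q^+(G,G)$, because $d_+\ge0$. We may therefore symmetrize, and we claim that
\[
(FF_*-GG_*)(\phi'+\phi'_*-\phi-\phi_*)\le|d|F_*\jb{v_*}^2+|d_*|F\jb v^2.
\]
If $d,d_*>0$ or $d,d_*\le0$, the left side is nonpositive. If $d>0\ge d_*$, the first factor lies in $[-|d_*|F,|d|F_*]$ and the second in $[-\jb v^2,\jb{v_*}^2]$. The remaining case is symmetric, so the claim holds. Both solutions conserve mass, and the energy assumption gives $\iint\jb v^2|d|\le2\iint\jb v^2d_+$. Hence
\[
\iint\jb v^2|d(t)|\le C\int_0^t\Big(\sup_x\int\jb v^{2+\gamma}F\,dv\Big)\iint\jb v^2|d|\,ds,
\]
and $d=0$.
\end{proof}

\section{Estimates for the inhomogeneous equation}\label{s4}

In this section $k>k_\gamma$, and $F$ is a solution on $[0,T]$ with $\|F(t)\|_k\le\bar M$. Constants may depend on $\bar M$ unless we say otherwise. They do not depend on $F$ or $T$.

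\subsection{Bounded velocities}
For $\rho\ge0$ on $\T^3$, a change of variables gives
\begin{equation}\label{disp}
\int_{|v|\le R}\rho(x-\tau v)\,dv\le C_R\min\{\|\rho\|_{L^\infty_x},(1+\tau^{-3})\|\rho\|_{L^1_x}\}.
\end{equation}
The next two lemmas follow the scheme of \cite{DHWY,DW}.

\begin{lem}\label{Lfin}
Given $A,R,T_1$, there is $\epsilon>0$ with the following property. If $T\le T_1$, $\|F_0\|_k\le A$ and $\int_0^T\iint(F-Am_k)_+\le\epsilon$, then $\jb v^kF\le C_0(k)^2A+1$ for $|v|\le R$.
\end{lem}

\begin{proof}
Let $G_j=(F-C_0^jAm_k)_+$ and $\rho_j=\int G_j\,dv\le C$. By Lemma \ref{Lker}(a),
\[
Q^+(F,F)\le C_0^{j+1}A\nu_Fm_k+2\bar MQ^+(m_k,G_j).
\]
So \eqref{mild} and Lemma \ref{Lint} give, for any $R'$ and $\eta$,
\[
G_{j+1}(t,x,v)\le\eta+C_{R',\eta}\int_0^t\rho_j(s,x-(t-s)v)\,ds,\qquad|v|\le R'.
\]
Take $j=0$, integrate in $v$, and use \eqref{disp} separately for $t-s<\tau$ and $t-s\ge\tau$. We get
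\[
\rho_1\le C(R')^{3-k}+C\eta(R')^3+C_{R',\eta}\big(\tau+(1+\tau^{-3})\epsilon\big).
\]
Thus $\sup\rho_1\to0$ as $\epsilon\to0$. The case $j=1$ now shows that $G_2\to0$ uniformly on $|v|\le R$.
\end{proof}

\begin{lem}\label{Llate}
Let $f=F-\mu$ and $k_\gamma<\ell<k$. Let $\omega(t)=(1+t)^{-a}$ with $a\ge0$ or, if $\gamma\ge0$, $\omega(t)=e^{-at}$ with $0\le a\le\frac12\inf\nu$. Put $X=\sup_t\|f\|_\ell/\omega$ and $Y=\sup_t\|f\|_{L^1}/\omega$.

{\rm(a)} For all $R,\eta>0$ there are $C$ and a bounded function $\vartheta(t)\to0$, independent of $F$, such that
\[
|f(t,x,v)|\le\omega(t)\big(\vartheta(t)\|f(0)\|_\ell+\eta X+CY\big),\qquad|v|\le R.
\]

{\rm(b)} For each $\delta>0$ there are $\epsilon$ and $T_0$ such that $\sup_t\|f\|_{L^1}\le\epsilon$ implies $\|f(t)\|_\ell\le\delta$ on $[T_0,T]$.
\end{lem}

\begin{proof}
We have $(\partial_t+v\cdot\nabla_x+\nu)f=Q^+(F+\mu,f)-F\nu_f$. Let $\rho=\int|f|dv\le CX\omega$ and $c=\min_{|v|\le R}\nu$. Note that $\int_0^te^{-c(t-s)}\omega(s)ds\le C_R\omega(t)$. By Lemma \ref{Lint}, for $|v|\le R$,
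\begin{equation}\label{star}
|f(t,x,v)|\le e^{-ct}\|f(0)\|_\ell+\tfrac12\eta X\omega(t)+C\int_0^te^{-c(t-s)}\rho(s,x-(t-s)v)\,ds.
\end{equation}
Apply this with a larger radius $R'$ and a smaller $\eta$, and integrate over $|v|\le R'$ using \eqref{disp}, as in the last proof. The region $|v|>R'$ contributes at most $C(R')^{3-\ell}X\omega$ to $\rho$. For any $\eta'>0$ we obtain
\[
\rho(t,x)\le Ce^{-c't}\|f(0)\|_\ell+(\eta'X+CY)\omega(t),
\]
where $C$ and $c'>0$ depend on $\eta'$, and $c'\ge\inf\nu$. Inserting this in \eqref{star} proves (a). For (b), take $\omega=1$ and use $\jb v^\ell|f|\le CR^{\ell-k}$ for $|v|>R$.
\end{proof}

\subsection{Large velocities}
We first bound the proportion of fast particles that do not collide. Let $S_Z=\{Z\le|z|\le2Z\}$.

\begin{lem}\label{Lsurv}
Let $\gamma>0$, let $F$ be normalized, and let $0<\tau\le\min\{t,1\}$. For every $x$, every plane $P$ at distance $d\ge12$ from the origin, and every $Z\ge d/2$,
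\[
\int_{P\cap S_Z}E_F(t-\tau,t,x,z)\,dz\le\frac{CZ^3}{d\,(1+\tau Z^\gamma)}.
\]
\end{lem}

\begin{proof}
The area of $P\cap S_Z$ is at most $CZ^3/d$, so we may assume $L:=\tau Z/2\ge8$. For $|u|\le3$ put $\phi_u(y)=F(t-\tau,x-\tau u+y,u)$. Dropping the gain term gives $F(t-s,x-sz,u)\ge c\,\phi_u(s(u-z))$ for $0\le s\le\tau$. On $S_Z$ we have $Z/2\le|z-u|\le3Z$. So the first inequality of Lemma \ref{Lray} yields
\[
-\ln E_F(t-\tau,t,x,z)\ge c\tau Z^\gamma Y(z),\qquad Y(z)=\int_{|u|\le3}A_L\phi_u\Big(\frac{u-z}{|u-z|}\Big)du.
\]
By the normalization, $\bar Y:=\iint_{|u|\le3}F(t-\tau)\ge2/3$. For each $u$, the map $z\mapsto e=(u-z)/|u-z|$ is injective on $P\cap S_Z$, with $dz\le CZ^3d^{-1}de$. The second inequality of Lemma \ref{Lray} therefore gives
\[
\int_{P\cap S_Z}|Y-\bar Y|^2dz\le\frac{CZ^3}{dL}.
\]
So $E_F\le e^{-c\tau Z^\gamma}$ outside a set of area $CZ^3/(dL)$. Since $\gamma\le1$, we have $L\ge c(1+\tau Z^\gamma)$, and the lemma follows.
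\end{proof}

Together with Lemma \ref{Lker}(c), this gives for $|v|\ge24$, $|u|<|v|/2$, $Z\ge|v|/2$ and $\beta>0$,
\begin{equation}\label{surv}
\int_{S_Z\cap\{b\le\beta\}}E_F(t-\tau,t,x,z)\,d\kappa^q_{v,u}(z)\le\frac{C\beta|v|}{Z\,(1+\tau Z^\gamma)}.
\end{equation}

For the rest of the section we assume that
\begin{equation}\tag{H}\label{H}
\begin{gathered}
F\text{ is rapidly decreasing and normalized,}\qquad\|F(t)\|_k\le\bar M,\\
\nu_F\ge\nu/2\quad\text{for }T_*\le t\le T.
\end{gathered}
\end{equation}
Constants may also depend on $T_*$. The last condition is empty if $T<T_*$.

\begin{lem}\label{Ltail}
Let $q>k_\gamma$ and $X=\sup_t\|F(t)\|_q$. There are $C_q$ and $\lambda_1<1$, independent of $\bar M$ and $T_*$, and constants $C,R_0$, such that for $|v|\ge R_0$,
\begin{align}
\jb v^qF&\le C_q\|F_0\|_q+\tfrac12X+C\sup_{s\le T,\ r\ge|v|/4}r^{q-3}\iint_{|z|\ge r}F(s),\label{tailA}\\
\jb v^qF&\le\|F_0\|_q+\lambda_1X\qquad\text{if }q>5+\gamma.\label{tailB}
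\end{align}
\end{lem}

\begin{proof}
By \eqref{H}, $\int_0^tE_F(s,t)ds\le T_*+C\jb v^{-\gamma}$. Since $k>k_\gamma$,
\begin{equation}\label{fast}
\jb v^{3+\gamma-k}\int_0^tE_F(s,t,x,v)\,ds\to0\qquad\text{uniformly as }|v|\to\infty.
\end{equation}
With \eqref{sharp} this proves \eqref{tailB}, for $\lambda_1=(1+\lambda)/2$.

For \eqref{tailA}, let $h=\jb v^qF$ and $x_s=x-(t-s)v$. Then $h\le\|F_0\|_q+\cT h$, where
\[
\cT g(t,x,v)=\int_0^tE_F(s,t)\int b_0|v-u|^\gamma F(s,x_s,u)\int g(s,x_s,z)\,d\kappa^q_{v,u}(z)\,du\,ds.
\]
The operator $\cT$ is positive, and $\sup_{|v|\ge R}\cT g\le C_0\sup_{|v|\ge R/2}g$ for $g\ge0$ and $R\ge2$. Iterating,
\[
h\le C_q\|F_0\|_q+\cT^5h,\qquad C_q=\textstyle\sum_{j=0}^4C_0^j.
\]
Given $L'\ge L\ge1$, write $\cT=\cT_1+\cT_2$, where $\cT_1$ is the part of the integral on which
\[
t-s\le L|v|^{-\gamma},\qquad|u|\le L',\qquad|z-v|\le L|v|,\qquad b(\cos\theta)\le L.
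\]

We claim that, for any $\eta>0$, $L$ and $L'$ can be chosen so that $\cT\cT_21\le\eta$ for large $|v|$. Put $p(t,x,v)=E_F(t-L|v|^{-\gamma},t,x,v)$ if $t\ge L|v|^{-\gamma}$, and $p=0$ otherwise. By Lemma \ref{Lker}(a) and \eqref{conv}, for $|v|>2L'$,
\[
\cT_21\le C_0\,p+CL(L')^{3-k}+C\int_{\{b>L\}\cup\{\tan(\theta/2)>L/2\}}b\,d\sigma.
\]
The last two terms are small if we choose first $L$ and then $L'$ large. It remains to bound $\cT p$.

If $\gamma\le0$ and $L\ge2T_*$, at least half of the time interval in $p$ lies after $T_*$. So $p\le e^{-cL}$.

If $\gamma>0$, the velocities $|u|\ge|v|/2$ contribute $o(1)$ to $\cT p$ as $|v|\to\infty$, by \eqref{conv} and \eqref{fast}. For $|u|<|v|/2$ we sum \eqref{surv} over $Z=2^{j-1}|v|$, $j\ge0$, with $\beta=\sqrt L$ and $\tau=L(2Z)^{-\gamma}$. Here $\tau\le1$ for large $|v|$, and $p$ vanishes on $S_Z$ at times less than $\tau$. We get
\[
\cT p\le CL^{-1/2}+C\int_{b>\sqrt L}b\,d\sigma+o(1).
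\]
The claim follows in both cases.

Since $\cT_1\le\cT$, for large $|v|$ we now have
\[
\cT^5h=\cT\cT_1^4h+\sum_{j=0}^3\cT\cT_1^j\cT_2\cT^{3-j}h\le\cT\cT_1^4h+4C_0^3\eta X.
\]
We fix $\eta=1/(16C_0^3)$. Extend $h$ by zero outside $[0,T]$. By Lemma \ref{Lker}(c), $\cT_1\le C\cM$ at large velocities, where $\cM$ is the operator of Lemma \ref{Lfour} with parameter $L'$. That lemma bounds $\cT\cT_1^4h$ by $X/4$ plus the last term of \eqref{tailA}.
\end{proof}

\begin{lem}\label{Lenergy}
With constants independent of $r\ge1$,
\begin{equation}\label{PovA}
\iint\Psi_rF(t)\le e^{Ct}\iint\Psi_rF_0.
\end{equation}
For $t\ge T_*$ and $r\ge C$,
\begin{equation}\label{PovB}
\iint\Psi_rF(t)+cr^{-4}\int_{T_*}^t\iint_{\jb v\le r}\jb v^3F\le\iint\Psi_rF(T_*)+Cr^{-4}(t-T_*).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{LPov} and symmetry in $(v,v_*)$,
\[
\frac d{dt}\iint\Psi_rF\le r^{-4}\iint[v]^4F\,\big(CJ-c[v]^2\nu_F\big),\qquad J=\int_{|v_*|\le|v|}|v-v_*|^\gamma[v_*]^2F_*\,dv_*.
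\]
We have $J\le C\jb v^2$. For $\gamma\le0$ this is clear, and for $\gamma>0$ it follows from $|v-v_*|^\gamma\jb{v_*}^2\le2\jb v^2\jb{v_*}^\gamma$. This gives \eqref{PovA}. Splitting at $|v_*|=[v]^{1/2}$ and using \eqref{conv}, we also get $J\le C\jb v^\gamma[v]^2([v]^{-1}+[v]^{(3-k)/2})$. For $t\ge T_*$ and large $r$, half of the negative term therefore absorbs $CJ$ outside a fixed ball. Since $6+\gamma>3$, \eqref{PovB} follows.
\end{proof}

\subsection{Gain of decay for hard potentials}

\begin{lem}\label{Lhard}
Let $\gamma>0$ and assume \eqref{H}.

{\rm(a)} For every $q$, $\|F(t)\|_q\le C$ for $t\ge T_*+1$.

{\rm(b)} If $k>5$ and $b$ is bounded, there is $a<1$ with $\sup_x\int\jb v^{2+\gamma}F(t)\,dv\le C(1+t^{-a})$.
\end{lem}

\begin{proof}
Let $q=k+a\gamma>5+\gamma$ with $a>0$. Take $\lambda$ and $\eta\le1/24$ as in Lemma \ref{Lker}(b). We decrease $\eta$ so that $\lambda_2:=\frac{1+\lambda}2(1-\eta)^{-a}<1$.

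(a) Let $t_0\ge T_*$ and $N=\sup_{0<t\le1}t^a\|F(t_0+t)\|_q<\infty$. By \eqref{sharp} and \eqref{H}, $Q^+(F,F)\le\frac{1+\lambda}2\nu_F\|F\|_qm_q$ for $|v|\ge R$, with $R$ large. Duhamel's formula from time $t_0+(1-\eta)t$ gives, for such $v$,
\[
t^a\jb v^qF(t_0+t)\le\bar M(t\jb v^\gamma)^ae^{-c\eta t\jb v^\gamma}+\lambda_2N\le C+\lambda_2N.
\]
For $|v|\le R$ the left side is at most $C$. Hence $N\le C$.

(b) Since $k>5$, we can take $a<1$. It suffices to treat $t\le1$, because the argument uses no lower bound on $\nu_F$ and can be restarted at any time. Let
\[
N=\sup\Big\{t^a\jb v^q\int F(t,x,z)\,d\kappa_{v,u}(z):\ 0<t\le1,\ x\in\T^3,\ |u|\le\eta|v|\Big\}<\infty.
\]
Splitting $\cG(F;F)$ at $|u|=\eta|z|$, we have
\[
Q^+(F,F)(s,x,z)\le Ns^{-a}\nu_Fm_q+C\jb z^{3+\gamma-2k}.
\]
The last term is at most $Cm_q$, because $k>5$. Duhamel's formula from time $(1-\eta)t$ gives
\begin{equation}\label{point}
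F(t,x,z)\le\bar Mm_k(z)E_F((1-\eta)t,t,x,z)+\big((1-\eta)^{-a}Nt^{-a}+C\big)m_q(z).
\end{equation}
For $|v|\ge1/\eta$, integrate this against $t^a\jb v^q\kappa_{v,u}$. Summing \eqref{surv} over dyadic $Z$, with $\beta=\sup b$, we see that the first term contributes at most $C(t|v|^\gamma)^a/(1+t|v|^\gamma)\le C$. The second contributes at most $\lambda_2N+C$. For $|v|\le1/\eta$ the quantity defining $N$ is at most $C$. Hence $N\le C$.

Finally, $S_Z$ is covered by the six regions $\{\pm z_i\ge Z/2\}$. Foliating them by planes, Lemma \ref{Lsurv} gives $\int_{S_Z}E_F((1-\eta)t,t,x,z)dz\le CZ^3(tZ^\gamma)^{-a}$ for $Z\ge24$. Multiply \eqref{point} by $\jb z^{2+\gamma}$ and integrate. The dyadic sum converges because $q>5+\gamma$, and it is at most $Ct^{-a}$.
\end{proof}

\section{Global existence and convergence}\label{s5}

Since $\mu$ is a reference solution, we work directly with a general reference solution $\bar F$ of order $k>k_\gamma$. Enlarging $M$ by a fixed factor, we assume $M\ge\sup_t\|\bar F(t)\|_k$.

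\begin{lem}\label{Lboot}
Suppose that $k<5$ or $k>5+\gamma$. There are $C_1$, independent of $M$, and $\epsilon,T_*>0$ with the following property. If $F_0\in\cD_k(M)$ is rapidly decreasing and $\|F_0-\bar F(0)\|_{H^{-1}}\le\epsilon$, then its solution is global and satisfies \eqref{H} for all $T$, with $\bar M=C_1M$.
\end{lem}

\begin{proof}
Take $C_k\ge1$ and $\lambda_1\in[\frac12,1)$ from Lemma \ref{Ltail} with $q=k$. Choose $C_1$ so that $\bar M=C_1M$ satisfies
\begin{equation}\label{Mbar}
\max\{C_kM+\lambda_1\bar M+1,\ 2C_0^2M+1,\ \|\mu\|_k+1\}<\bar M.
\end{equation}
If the lemma is false, there are data $F_0^n$ for which it fails with $\epsilon=1/n$ and $T_*=n$. Let $T_n\le\infty$ be the first time at which $\|F^n(t)\|_k=\bar M$. By Lemma \ref{Lloc}, $F^n$ exists up to that time. We may assume $T_n\to T_\infty\in[0,\infty]$.

\emph{Step 1: finite times.} On compact subintervals of $[0,T_\infty)$, a subsequence converges as in Lemma \ref{Lcomp}. The limit has datum $\bar F(0)$ and energy at most $3$, so it is $\bar F$ by Lemma \ref{Luniq}. From \eqref{osc} and the bound $F^n\le\bar Mm_k$,
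\begin{equation}\label{excess}
\int_0^{\min\{T,T_n\}}\iint(F^n-2Mm_k)_+\to0\qquad\text{for each }T<\infty.
\end{equation}

\emph{Step 2: late times.} Fix $\ell\in(k_\gamma,k)$. We claim that for each $\delta>0$ there is $T(\delta)$ such that, for large $n$,
\begin{equation}\label{late}
\|F^n(t)-\mu\|_\ell\le\delta\qquad\text{for }T(\delta)\le t\le T_n.
\end{equation}
If $T_\infty<\infty$, take $T(\delta)=T_\infty+1$. Otherwise \eqref{osc} gives
\[
\limsup_n\|F^n(t)-\mu\|_{L^1}\le\|\bar F(t)-\mu\|_{L^1}+M\|E_{\bar F}(0,t)m_k\|_{L^1}.
\]
The right side tends to zero as $t\to\infty$, because $t^{-1}\int_0^t\nu_{\bar F}(s,x+sv,v)ds\to\nu$ in $L^1_{loc}$. By \eqref{HL1} and the monotonicity of $H$, smallness of $\|F^n-\mu\|_{L^1}$ at one time persists up to $T_n$. Lemma \ref{Llate}(b) now gives \eqref{late}.

\emph{Step 3: closing the estimate.} For a small fixed $\delta_0$, \eqref{late} and \eqref{conv} give $\nu_{F^n}\ge\nu/2$. So \eqref{H} holds up to $T_n$, with $T_*=T(\delta_0)$. Apply Lemma \ref{Ltail} with $q=k$. If $k>5+\gamma$ we use \eqref{tailB}. If $k<5$ we use \eqref{tailA}, whose last term is at most $C|v|^{k-5}$ by conservation of energy. In both cases there is $R$, independent of $n$, such that
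\[
\jb v^kF^n\le C_kM+\lambda_1\bar M+1\qquad\text{for }|v|\ge R.
\]
Now let $|v|\le R$ and $\delta_1=(1+R)^{\ell-k}$. For $t\ge T(\delta_1)$, \eqref{late} gives $\jb v^kF^n\le\|\mu\|_k+1$. For $t\le T(\delta_1)$ and large $n$, \eqref{excess} and Lemma \ref{Lfin} give $\jb v^kF^n\le2C_0^2M+1$. By \eqref{Mbar}, $T_n=\infty$ for large $n$. For $n\ge T(\delta_0)$ this contradicts the choice of $F_0^n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1} and of its extension in Theorem \ref{T3}]
\emph{Step 1: approximation.} Put
\[
F_0^n=F_0\,1_{|v|\le n}\,(1+p_n(v)1_{|v|\le3}),\qquad p_n\in\operatorname{span}\{1,v,|v|^2\},
\]
with $p_n$ chosen so that $F_0^n$ is normalized. This is possible, with $p_n\to0$, because the Gram matrix of $1,v,|v|^2$ for the measure $F_01_{|v|\le3}dx\,dv$ is invertible. For large $n$ we have $0\le F_0^n\le2F_0$, and $F_0^n\to F_0$ in $L^1$ and in $H^{-1}$. If $k<5$ or $k>5+\gamma$, and $\epsilon$ is small, Lemma \ref{Lboot} gives global solutions $F^n$ which satisfy \eqref{H} with $\bar M=2C_1M$.

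If $5\le k\le5+\gamma$, we first apply Lemma \ref{Lboot} with the exponent $9/2$. We claim that
\[
r^{k-3}\iint_{|v|\ge r}F^n(s)\le C(M)\qquad\text{for all }s\ge0,\ r\ge1.
\]
For $k=5$ this is conservation of energy. For $k>5$ we have $\gamma>0$, and Lemma \ref{Lhard}(a) covers $s\ge T_*+1$. For earlier times we use \eqref{PovA} and $\iint\Psi_rF_0^n\le CMr^{5-k}$. Now \eqref{tailA} with $q=k$, together with the bound in $\|\cdot\|_{9/2}$ for $|v|\le R_0$, gives $\|F^n(t)\|_k\le C(M)$. So \eqref{H} holds with the exponent $k$ in this case too.

\emph{Step 2: the limit.} By Lemma \ref{Lcomp} and \eqref{osc}, a subsequence converges in $L^1$, locally uniformly in $t$, to a global solution $F$ satisfying (i). By \eqref{PovA} the convergence also holds with the weight $\jb v^2$. Hence $F$ is normalized and satisfies \eqref{PovB}. Its entropy is nonincreasing, and its total dissipation is finite by Fatou's lemma. The bounds of Lemma \ref{Lhard} pass to the limit as well. So for $\gamma>0$, $F$ satisfies \eqref{strong} in the cases listed in (iii), and Lemma \ref{Luniq} proves (iii).

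\emph{Step 3: convergence.} Let $e_r=r^{-1}+\iint\Psi_rF(T_*)$, which tends to zero as $r\to\infty$. Apply \eqref{PovB} on $[T_*,T_*+e_rr^4]$. In the second half of this interval there is a time $t_r$ with
\[
\iint_{\jb v\le r}\jb v^3F(t_r)\le C,\qquad\iint_{\jb v>r}\jb v^2F(t_r)\le Ce_r.
\]
Thus $t_r\to\infty$, and every weak limit of $F(t_r)$ is normalized. By Lemma \ref{Lcomp}(b), $F(t_r+\cdot)\rightharpoonup\mu$ along a subsequence. Then \eqref{osc} gives
\[
\limsup_r\|F(t_r+t)-\mu\|_{L^1}\le C\|e^{-\nu t}m_k\|_{L^1},
\]
which is small for large $t$. By \eqref{HL1} and the monotonicity of $H$, $F(t)\to\mu$ in $L^1$. Lemma \ref{Llate}(b) gives (ii).
\end{proof}

\section{Convergence rate}\label{s6}

We now assume (A3). Write the linearized operator as $K-\nu$, where
\[
Kg=\cG(\mu;g)+\cG(g;\mu)-\mu\nu_g.
\]
Let $S(t)$ be the semigroup generated by $-v\cdot\nabla_x+K-\nu$. Let $\Pi g$ be the element of $\operatorname{span}\{1,v,|v|^2\}\mu$ with the same total mass, momentum and energy as $g$. We use the following linear estimate \cite[Lemma 3.12]{Cao}; compare \cite{U,SG}.

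\begin{lem}\label{Llin}
Let $\Pi g=0$. If $\gamma\ge0$, then $\|\jb v^5S(t)g\|_{L^2}\le Ce^{-\alpha_0t}\|\jb v^5g\|_{L^2}$ for some $\alpha_0>0$. If $\gamma<0$, then for each $j$ there is $j'$ with $\|\jb v^5S(t)g\|_{L^2}\le C(1+t)^{-j}\|\jb v^{j'}g\|_{L^2}$.
\end{lem}

Let $k>\max\{5,5+\gamma\}$ and $\alpha>0$. For $\gamma\ge0$ put $\omega=e^{-\alpha t}$ and $W=\omega m_k$. For $\gamma<0$ fix $q$ with $\max\{3,5+\gamma\}<q<5$, and put
\[
\omega=(1+t)^{-\frac{k-5}{|\gamma|}},\qquad\Lambda=(\jb v^{|\gamma|}+\alpha t)^{1/|\gamma|},\qquad W=m_6\Lambda^{5-k}+m_q\Lambda^{q-k}.
\]
Note that $\Lambda\sim\jb v+t^{1/|\gamma|}$. In both cases,
\begin{equation}\label{W}
W(0)\sim m_k,\qquad W\ge c\,\omega\,m_{k+1},\qquad\|W\|_{9/2}+\int\jb v^2W\,dv\le C\omega.
\end{equation}

\begin{lem}\label{Lbar}
For $G\ge0$ we have $\cG(G;W)\le C\nu_GW$. There is $\lambda<1$ such that, for small $\alpha$ and some $R$,
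\[
(\partial_t+\nu)W\ge\tfrac{3+\lambda}4\nu W,\qquad1_{|v|>R}|Kg|\le\tfrac{1+\lambda}2\nu W\quad\text{whenever }|g|\le W.
\]
\end{lem}

\begin{proof}
Each term of $W$ is some $m_j$, with $j>5+\gamma$, times either $\omega$ or a negative power of $\Lambda$. Admissible pairs satisfy $\Lambda(z)\ge\Lambda(v)/3$, so the first claim follows from Lemma \ref{Lker}(a). Let $\lambda$ be the largest of the constants of Lemma \ref{Lker}(b) for these $j$. We have $|\partial_tW|\le C\alpha\jb v^\gamma W$, with $C$ independent of $\alpha$, which gives the second claim.

Now let $|v|\to\infty$. If $|u|\le|v|^{1/2}$, then $\jb z\ge(1-o(1))\jb v$ on $P_{v,u}$, and the same holds for $\Lambda$. The other $u$ contribute $o(\nu)$ to $\nu$. Hence $\cG(\mu;W)\le(\lambda+o(1))\nu W$, uniformly in $t$. Finally, by Lemma \ref{Lker}(a) and \eqref{W},
\[
\cG(W;\mu)+\mu\nu_W\le C\nu_Wm_{k+2}\le C\omega\nu m_{k+2}=o(1)\nu W.\qedhere
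\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2} and of its extension in Theorem \ref{T3}]
\emph{Upper bounds.} If $\gamma>0$, Lemma \ref{Lhard}(a) allows us to shift time and increase $k$ so that $k>5+\gamma$. Let $f=F-\mu$. By Theorem \ref{T1}(ii), after a further shift $\|f(t)\|_{9/2}\le\delta$ for all $t\ge0$, with $\delta$ as small as we wish. The constants below do not depend on $\delta$. We fix $\alpha$ as in Lemma \ref{Lbar}, with $\alpha\le\frac12\min\{\alpha_0,\inf\nu\}$ if $\gamma\ge0$.

Fix $T$ and let $N=\sup_{t\le T,x,v}|f|/W<\infty$. By Lemma \ref{Lbar}, $|Q(f,f)|\le C\delta N\nu W$. Define $f_1$ by
\[
(\partial_t+v\cdot\nabla_x+\nu)f_1=1_{|v|>R}Kf_1+Q(f,f),\qquad f_1(0)=f(0).
\]
By Lemma \ref{Lbar}, the integral form of this equation is a contraction for the norm $\sup|\cdot|/W$, with ratio $\lambda_3=\frac{2+2\lambda}{3+\lambda}<1$. So $f_1$ exists, and
\[
|f_1|\le CAW,\qquad A:=\|f(0)\|_k+\delta N.
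\]
The function $f_2=f-f_1$ solves the linearized equation with zero datum and source $g=1_{|v|\le R}Kf_1$. By \eqref{W}, $|g|\le CA\omega$. Duhamel's formula applies: solutions that are bounded in $L^1(\jb v^{2+\max\{\gamma,0\}})$ are unique, since for zero source $\frac d{dt}\iint\jb v^2|f_2|\le C\iint\jb v^2|f_2|$. As $\Pi f=0$,
\[
f_2(t)=-\Pi f_1(t)+\int_0^tS(t-s)(I-\Pi)g(s)\,ds.
\]
By \eqref{W} and Lemma \ref{Llin}, with $j$ large, we conclude that $\|f(t)\|_{L^1}\le CA\omega(t)$.

For $|v|\le R$ we have $W\ge c\omega$. Apply Lemma \ref{Llate}(a) with $\ell=9/2$, $X\le CN$, $Y\le CA$ and small $\eta$. It gives $|f|\le(CA+N/2)W$ there. For $|v|>R$, the equation $(\partial_t+v\cdot\nabla_x+\nu)f=Kf+Q(f,f)$ and Lemma \ref{Lbar} give $|f|\le(CA+\lambda_3N)W$. Thus
\[
N\le C\|f(0)\|_k+\big(\max\{\lambda_3,\tfrac12\}+C\delta\big)N.
\]
For small $\delta$ this bounds $N$ independently of $T$. Undoing the time shift, we have $|f|\le CW$ for all $t\ge0$, with the original $k$. This proves (i). For $\gamma<0$ and $0\le\ell\le k$ we have $\jb v^\ell W\le2\Lambda^{\max\{\ell,5\}-k}$, which proves \eqref{rate}.

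\emph{Lower bounds.} Let $\gamma<0$ and $R_t=t^{1/|\gamma|}$. Since $\nu_F\le C\jb v^\gamma$, \eqref{mild} gives
\begin{equation}\label{free}
F(t,x,v)\ge cF_0(x-tv,v)\qquad\text{for }|v|\ge R_t.
\end{equation}
Under the hypothesis on $F_0$ we get $f\ge cm_k$ on $|v|\ge R_t$, for large $t$. So $\|f\|_\ell\ge cR_t^{\ell-k}$, which settles the case $\ell\ge5$.

By conservation of energy, $\iint|v|^2f_-=\iint|v|^2f_+\ge c\omega$. On the other hand,
\[
f_-\le\min\{\mu,CW\}\le C\omega m_6+\min\{\mu,CR_t^{q-k}\}.
\]
The energy of the last term is $O(R_t^{q-k}(\ln t)^{5/2})=o(\omega)$, because $q<5$. So for a large fixed $R'$ and large $t$ we have $\iint_{|v|\le R'}|v|^2f_-\ge c\omega/2$. This gives $\|f\|_0\ge c'\omega$ and settles the case $\ell\le5$.
\end{proof}

\begin{rmk}\label{slow}
Let $\gamma<0$ and $k\le5$. Since $f_-\le\mu$, \eqref{free} and conservation of energy give
\[
C\|F(t)-\mu\|_0^{1/2}\ge\iint|v|^2f_-\ge\iint_{|v|\ge R_t}|v|^2(cF_0-\mu).
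\]
As $m_5$ has infinite energy, there are data as in Theorem \ref{T1} for which the right side tends to zero arbitrarily slowly.
\end{rmk}

\begin{proof}[\bf Proof of Corollary \ref{C4}]
The data $G(nx,v)$ belong to $\cD_k(M)$ and converge weakly to $\bar G=\int G\,dx$. By Theorem \ref{T3} it suffices to show that $\bar G$ generates a reference solution of order $k$. This is the theory of Carleman and Arkeryd \cite{Car,A}, whose argument we recall.

Let $F$ be the homogeneous solution starting from a truncation of $\bar G$ as in Section \ref{s5}, and let $X=1+\sup_{t\le T}\|F\|_k$. The bounds on mass, energy and entropy give $\nu_F\sim\jb v^\gamma$. The energy bound gives $\int_{|u|>\eta|v|}|v-u|^\gamma F\,du\le C|v|^{\gamma-2}$. So by Lemma \ref{Lker}, $Q^+(F,F)\le\frac{1+\lambda}2\nu_FXm_k$ outside a fixed ball.

Next, $\int|v-u|^{-a}F(u)du\le CX^{a/3}$ for $0\le a<3$. For any plane $P$, the weak form of $Q^+$ gives
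\[
\int_PQ^+(F,F)\le C\int\!\!\int|v-v_*|^{\gamma-1}FF_*\,dv\,dv_*\le CX^{(1-\gamma)/3}.
\]
Hence $\int_PF\le C_MX^{(1-\gamma)/3}$. By \eqref{Carl} and $|z-u|\ge|v-u|$, we get $Q^+(F,F)\le C_MX^{1-2\gamma/3}$. Therefore
\[
X\le\tfrac{1+\lambda}2X+C_MX^{1-2\gamma/3},
\]
and $X\le C(M)$. Steps 2 and 3 of the proof of Theorem \ref{T1} now give a global solution with datum $\bar G$ which tends to $\mu$. The bound \eqref{PovB} is not needed here, since $k>5$ already prevents any loss of energy. Finally, \eqref{strong} holds because $k>5+\gamma$.
\end{proof}

\end{document}
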